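\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}

\theoremstyle{plain}
\newtheorem{prop}{Proposition}[section]
\numberwithin{equation}{section}

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\BUC}{BUC}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\ep}{\epsilon}
\newcommand{\Hb}{\overline{H}}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\br}[1]{\langle#1\rangle}

\title[A short proof of homogenization and collapse]{A Short Proof of Stochastic Homogenization and Collapse for Monotone Systems of Viscous Hamilton-Jacobi Equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Fehrman's theorem that monotone systems of degenerate viscous Hamilton-Jacobi equations with convex, stationary ergodic Hamiltonians homogenize almost surely and collapse to a scalar equation. Almost sure convergence comes from maximizing the approximate correctors over the discount rate, in the spirit of the maximal ergodic theorem. The proof uses no metric problem, subadditive ergodic theorem, control formula or gradient estimate.
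\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the limit $\ep\to0$ in the monotone system
\begin{equation}\label{sys}
\left\{\begin{array}{ll}
u^\ep_{k,t}-\ep\tr(A_k(\frac{x}{\ep},\omega)D^2u^\ep_k)+H_k(Du^\ep_k,u^\ep,\frac{u^\ep_k-u^\ep_j}{\ep},\frac{x}{\ep},\omega)=0 & \text{on }\R^n\times(0,\infty),\\
u^\ep=u_0 & \text{on }\R^n\times\{0\}.
\end{array}\right.
\end{equation}
The unknown is $u^\ep=(u^\ep_1,\ldots,u^\ep_m)$, and the third argument of $H_k$ is the vector of the $m-1$ quotients with $j\neq k$. The coefficients are stationary ergodic, the $A_k$ may degenerate, and the $H_k$ are convex and coercive in the gradient and the quotients. Section 2 has the precise assumptions.

The main theorem of Fehrman \cite[Proposition 9.8]{F} states that, almost surely, all the components $u^\ep_k$ converge locally uniformly on $\R^n\times(0,\infty)$ to the solution of one deterministic equation,
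\begin{equation}\label{eff}
\left\{\begin{array}{ll}
\overline u_t+\Hb(D\overline u,\overline u)=0 & \text{on }\R^n\times(0,\infty),\\
\overline u=\underline u_0:=\min_k u_{k,0} & \text{on }\R^n\times\{0\}.
\end{array}\right.
\end{equation}
We reprove it as Proposition \ref{main}.

One hypothesis needs comment. Convexity in the gradient and convexity in the quotients are listed on separate lines in \cite[(2.4), (2.5)]{F}, but the proofs there take convex combinations of subsolutions and so use joint convexity (see \cite[Propositions 4.3 and 6.1]{F}). We also read the hypothesis as joint convexity. This reading is forced: we show in Section 7 that the theorem is false for Hamiltonians that are only separately convex.

The difficulty is to prove that $-\delta v^\delta$ converges almost surely as $\delta\to0$, where, for $(p,r)\in\R^n\times\R$ and $\hat r=(r,\ldots,r)$,
\begin{equation}\label{cell}
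\delta v^\delta_k-\tr(A_k(y,\omega)D^2v^\delta_k)+H_k(p+Dv^\delta_k,\hat r,v^\delta_k-v^\delta_j,y,\omega)=0\quad\text{on }\R^n.
\end{equation}
For scalar equations, Lions and Souganidis \cite{LS2} observed that a weak limit of the $Dv^\delta$ is the gradient of a sublinear subsolution, and that such a subsolution bounds $\limsup(-\delta v^\delta)$. Their argument is short, but it gives only convergence in probability. A weak limit is taken along a deterministic sequence, while $\liminf(-\delta v^\delta)$ is attained along a sequence that depends on $\omega$.

We remove this obstacle by taking a maximum first. For $\mu>\liminf(-\delta v_1^\delta(0,\omega))$, consider
\[
W^i_k=\max\left\{\,v^\delta_k+\mu/\delta\;\middle|\;\delta=1,\tfrac12,\ldots,\tfrac1i\,\right\}.
\]
These functions are stationary and increase to $+\infty$ almost surely. Where $W^i_k$ is positive, the maximizing $\delta$ satisfies $-\delta v^\delta_k<\mu$, so $W^i$ is a subsolution at level $\mu$ there. The weak limit argument, applied to $W^i$ instead of $v^\delta$, then gives $\limsup(-\delta v_1^\delta(0,\omega))\leq\mu$. Hence the limit exists almost surely. This step, Proposition \ref{key}, replaces the analysis of the metric system in \cite[Sections 6--8]{F}. It is modeled on the use of maxima of partial sums in Garsia's proof \cite{G} of Hopf's maximal ergodic theorem. We do not know of an earlier use of it for Hamilton-Jacobi equations.

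The rest of the proof is also reduced. A single maximum principle, Proposition \ref{touch}, provides comparison for \eqref{cell}, the convexity step and the perturbed test function argument. A unit-scale oscillation bound takes the place of gradient estimates, and the initial layer is handled by one explicit barrier. No result of \cite{F} is used.

Stochastic homogenization of convex scalar equations is due to Souganidis \cite{S} and Rezakhanlou and Tarver \cite{RT} at first order, and to Lions and Souganidis \cite{LS1} and Kosygina, Rezakhanlou and Varadhan \cite{KRV} in the viscous case. The almost sure proofs known to us in general dimension follow one of two routes. The route of \cite{KRV}, recently extended to nonlocal equations by Jing and Zhang \cite{JZ}, uses stochastic control, a minimax theorem and the ergodic theory of diffusions. The other uses the subadditive ergodic theorem. Armstrong and Souganidis \cite{AS} applied that theorem to a metric problem in order to upgrade \cite{LS2}, and \cite{F} follows them. The simplest version we know is that of Armstrong and Tran \cite{AT}, which treats scalar equations and allows weaker coercivity. It still needs a regularity theory for maximal subsolutions, a shape theorem, a construction of $\Hb$ from the limit shapes, and a passage from these back to the equation. None of these steps occurs here. Cardaliaguet and Souganidis \cite{CS} gave a variant of \cite{LS2}, again with convergence in probability for general convex Hamiltonians. For periodic systems see Camilli, Ley and Loreti \cite{CLL} and Mitake and Tran \cite{MT}, and for a uniformly elliptic random system see \cite{AS1}.

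Section 2 lists the assumptions and the classical tools. Section 3 contains the deterministic facts about \eqref{cell}. The effective Hamiltonian is constructed in Section 4, its properties are recorded in Section 5, and the theorem is proved in Section 6. Section 7, on which the proof does not depend, contains the counterexample.

\section{Preliminaries}

\subsection{Notation}

The indices $j,k,l$ range over $\{1,\ldots,m\}$. Inequalities between vectors are componentwise, a scalar added to a vector is added to each component, and $\norm{w}=\max_k\sup\abs{w_k}$. We write $D$ and $D^2$ for spatial derivatives. The function $\br y=(1+\abs y^2)^{1/2}$ has bounded first and second derivatives. We often omit $\omega$. Constants $c,C>0$ may change between lines and never depend on $\omega$, $\delta$ or $\ep$.

\subsection{The random medium}

The probability space $(\Omega,\mathcal F,\mathbb P)$ carries a group $(\tau_y)_{y\in\R^n}$ which is
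\begin{equation}\label{group}
\text{jointly measurable, measure-preserving and ergodic.}
\end{equation}
A measurable process $f$ is stationary if $f(y+y',\omega)=f(y,\tau_{y'}\omega)$. From ergodic theory we need only the additive ergodic theorem, in the following form \cite[Section 7.1]{JKO}.

\begin{prop}\label{ergodic}
Assume \eqref{group}, and let $f$ be a bounded random variable. Almost surely, the functions $x\mapsto f(\tau_{x/\delta}\omega)$ converge weak-$*$ in $L^\infty(\R^n)$ to $\E f$ as $\delta\to0$.
\end{prop}

\subsection{The assumptions}

These are the assumptions of \cite{F}. They hold for every $k$ and $\omega$. We write $H_k=H_k(p,\rho,s,y,\omega)$, with $\rho\in\R^m$ and $s=(s_j)_{j\neq k}$. First,
\begin{gather}
A_k\text{ and }H_k(p,\rho,s,\cdot,\cdot)\text{ are stationary},\label{stat}\\
A_k=\Sigma_k\Sigma_k^t\quad\text{with}\quad\norm{\Sigma_k(\cdot,\omega)}_{C^{0,1}(\R^n)}\leq C,\label{sigma}\\
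(p,s)\mapsto H_k(p,\rho,s,y,\omega)\text{ is convex.}\label{convex}
\end{gather}
The system is monotone:
\begin{gather}
H_k\text{ is nondecreasing in }\rho_k\text{ and each }s_j,\text{ and nonincreasing in }\rho_j\text{ for }j\neq k,\label{mono}\\
H_k(p,\rho,s,y)\geq H_k(p,\rho',s,y)\quad\text{if}\quad\rho_k-\rho'_k=\max_l\abs{\rho_l-\rho'_l}.\label{proper}
\end{gather}
In particular, $r\mapsto H_k(p,\hat r,s,y)$ is nondecreasing. There are exponents $\gamma_k>1$ and, for each $R>0$, positive constants $C_1,\ldots,C_5$ such that
\begin{gather}
H_k(p,\rho,s,y)\geq C_1\abs p^{\gamma_k}+C_2\max_{j\neq k}(s_j)_+-C_3\quad\text{if }\abs\rho\leq R,\label{coercive}\\
\abs{H_k(p,\rho,s,y)}\leq C_4\quad\text{if }\abs p,\abs\rho,\abs s\leq R,\label{bounded}
\end{gather}
and, if $\abs\rho,\abs{\rho'},\abs s,\abs{s'}\leq R$,
\begin{multline}\label{lip}
\abs{H_k(p,\rho,s,y)-H_k(p',\rho',s',y')}\\
\leq C_5\left((1+\abs p+\abs{p'})^{\gamma_k-1}\abs{p-p'}+\abs{\rho-\rho'}+\abs{s-s'}+\abs{y-y'}\right).
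\end{multline}
Our standing assumption is that
\begin{equation}\label{steady}
\text{\eqref{group}--\eqref{lip} hold and }u_0\in\BUC(\R^n;\R^m).
\end{equation}

\subsection{Viscosity solutions}

All differential inequalities are meant in the viscosity sense \cite{CIL,IK}. Subsolutions are upper semicontinuous and supersolutions are lower semicontinuous. A solution of \eqref{sys} is continuous, and bounded on $\R^n\times[0,T]$ for each $T$. For well-posedness see \cite{IK}; our argument applies to any such solution. Besides stability under half-relaxed limits, we use three classical facts.

The first is the theorem on sums \cite[Theorem 3.2]{CIL}. Let $g_0,\ldots,g_N$ be upper semicontinuous, and suppose that
\[
\sum_{i=0}^Ng_i(z_i)-\Big(\chi(z_0)+\sum_{i=1}^N\psi(z_i-z_0)\Big)
\]
has a local maximum at points $z_i=(y_i,t_i)$, with $\chi$ and $\psi$ of class $C^2$ near their arguments. Fix $k$, $\omega$ and $\kappa>0$. Then the closed superjet of each $g_i$ at $z_i$ has an element whose first-order part is the $z_i$-gradient of the bracket, and the spatial Hessians $X_i$ of these elements satisfy
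\begin{equation}\label{sums}
\sum_{i=0}^N\tr(A_k(y_i)X_i)\leq\tr(A_k(y_0)D^2\chi(z_0))+C\sum_{i=1}^N\abs{D^2\psi(z_i-z_0)}\,\abs{y_i-y_0}^2+\kappa.
\end{equation}
To get \eqref{sums}, test the matrix inequality of that theorem on the stacked columns of the $\Sigma_k(y_i)$ and use \eqref{sigma}. The time variable may be absent.

The second is Perron's method \cite{I,IK}. Suppose that the $k$-th equation of a degenerate elliptic system is nonincreasing in the other components, as in \eqref{cell}. Then between an ordered pair of bounded continuous sub- and supersolutions there is a function whose upper envelope is a subsolution and whose lower envelope is a supersolution.

The third is comparison for $u_t+G(Du,u)=0$ on $\R^n\times(0,T)$, with $G$ continuous and nondecreasing in $u$ \cite{CL,CIL}. If a bounded subsolution and a bounded supersolution converge uniformly to the same function in $\BUC(\R^n)$ as $t\to0$, then they are ordered. No global modulus for $G$ is needed: as $G$ does not depend on $x$, the spatial localization in the usual proof can be removed while the doubling parameter is fixed.

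\section{The Macroscopic System}

For $\rho\in\R^m$ and an $\R^m$-valued function $w$ of $z=(y,t)$, set
\[
L^\rho_k[w]=w_{k,t}-\tr(A_k(y,\omega)D^2w_k)+H_k(Dw_k,\rho,w_k-w_j,y,\omega).
\]
Convexity enters the proof only through the next proposition. It is a form of the standard device of multiplying a subsolution by a factor smaller than one, which leaves room for a smooth perturbation even when gradients are unbounded.

\begin{prop}\label{touch}
Assume \eqref{steady}. Fix $\omega$, $\rho$, $k$ and positive numbers $\beta,\theta_1,\ldots,\theta_N$ with sum one. On a neighborhood $O$ of $\bar z=(\bar y,\bar t)$, let $\phi$ be a scalar $C^2$ function, and let $w^1,\ldots,w^N$ and $-w^0$ be bounded and upper semicontinuous, with
\[
L^\rho_k[w^i]\leq f_i\quad(1\leq i\leq N)\qquad\text{and}\qquad L^\rho_k[w^0]\geq f_0,
\]
where $f_i$ is a continuous function of $(z,w^i_k(z))$. Suppose that
\[
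(l,z)\mapsto\sum_{i=1}^N\theta_iw^i_l(z)+\beta\phi(z)-w^0_l(z)
\]
attains its maximum over $\{1,\ldots,m\}\times O$ at $(k,\bar z)$. Then
\[
f_0\leq\sum_{i=1}^N\theta_if_i+\beta L^\rho_k[\hat\phi]\quad\text{at }\bar z.
\]
\end{prop}

\begin{proof}
Sums run over $1\leq i\leq N$. After subtracting $\abs{z-\bar z}^4$ from $\phi$, the maximum is strict in $z$. For $\alpha>0$, maximize
\[
\sum\theta_iw^i_k(z_i)+\beta\phi(z_0)-w^0_k(z_0)-\frac1{2\alpha}\sum\abs{z_i-z_0}^2
\]
over $z_0,\ldots,z_N$ in a small closed ball around $\bar z$. As $\alpha\to0$, strictness and semicontinuity give $z_i\to\bar z$, $\abs{z_i-z_0}^2/\alpha\to0$ and $w^i_k(z_i)\to w^i_k(\bar z)$ for $0\leq i\leq N$. By \eqref{sums}, there are time derivatives, gradients and Hessians $(a_i,q_i,X_i)$, from the closed superjet of $w^i_k$ at $z_i$ if $i\geq1$ and from the closed subjet if $i=0$, such that
\begin{equation}\label{t1}
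\begin{gathered}
a_0=\sum\theta_ia_i+\beta\phi_t(z_0),\qquad q_0=\sum\theta_iq_i+\beta D\phi(z_0),\\
\tr(A_k(y_0)X_0)\geq\sum\theta_i\tr(A_k(y_i)X_i)+\beta\tr(A_k(y_0)D^2\phi(z_0))-o(1).
\end{gathered}
\end{equation}

Let $s^i=(w^i_k(\bar z)-w^i_j(\bar z))_{j\neq k}$. By semicontinuity, the corresponding vector at $z_i$ is at least $s^i-o(1)$ if $i\geq1$, and at most $s^0+o(1)$ if $i=0$. The continuity in $(s,y)$ in \eqref{lip} is uniform in the gradient, so \eqref{mono} gives
\begin{equation}\label{t2}
\begin{aligned}
a_i-\tr(A_k(y_i)X_i)+H_k(q_i,\rho,s^i,\bar y)&\leq f_i(\bar z)+o(1)\qquad(i\geq1),\\
a_0-\tr(A_k(y_0)X_0)+H_k(q_0,\rho,s^0,\bar y)&\geq f_0(\bar z)-o(1).
\end{aligned}
\end{equation}
Maximality in the index $l$ means that $s^0\leq\sum\theta_is^i$. Hence, by \eqref{mono} and \eqref{convex},
\[
H_k(q_0,\rho,s^0,\bar y)\leq\sum\theta_iH_k(q_i,\rho,s^i,\bar y)+\beta H_k(D\phi(z_0),\rho,0,\bar y).
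\]
Combine this with \eqref{t1} and \eqref{t2}, and let $\alpha\to0$.
\end{proof}

System \eqref{cell} reads $L^{\hat r}_k[p\cdot y+v^\delta]=-\delta v^\delta_k$. We state its comparison principle in a form that will also give the convexity of $\Hb$. The usual form is the case $v^1=v^2$, $p_1=p_2$.

\begin{prop}\label{comp}
Assume \eqref{steady}, and fix $r$, $\delta$, $\omega$ and $a\geq0$. For $i=1,2$, let $v^i$ be a bounded subsolution of \eqref{cell} with $p=p_i$ and with right-hand side $a$. Let $v^0$ be a bounded supersolution of \eqref{cell} with $p=p_0:=\frac12(p_1+p_2)$. Then $\frac12(v^1+v^2)\leq v^0+a/\delta$.
\end{prop}

\begin{proof}
For $0<\beta<1$, the function $\Psi(l,y)=\frac{1-\beta}2(v^1_l+v^2_l)-\beta\br y-v^0_l$ attains its maximum. Proposition \ref{touch}, with $w^i=p_i\cdot y+v^i$ and $\phi=p_0\cdot y-\br y$, gives $\delta\max\Psi\leq a+C\beta$. Let $\beta\to0$.
\end{proof}

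In the next two propositions, the constants are uniform for $(p,r)$ in bounded sets.

\begin{prop}\label{exist}
Assume \eqref{steady}. System \eqref{cell} has a unique bounded continuous solution $v^\delta$. It is stationary, and for all $\delta,\delta'>0$,
\begin{gather}
\inf_{l,y,\omega}H_l(p,\hat r,0,y,\omega)\leq-\delta v^\delta_k\leq\sup_{l,y,\omega}H_l(p,\hat r,0,y,\omega),\label{size}\\
\norm{\delta v^\delta-\delta'v^{\delta'}}\leq C\abs{1-\delta/\delta'}.\label{deltacont}
\end{gather}
\end{prop}

\begin{proof}
Perron's method with constant barriers and Proposition \ref{comp} give existence, uniqueness and \eqref{size}. By stability and comparison, $v^\delta$ depends continuously on the coefficients under locally uniform convergence. It is therefore measurable in $\omega$, and it is stationary by uniqueness. Finally, $v^{\delta'}$ solves the system for $\delta$ up to an error of size $\abs{\delta-\delta'}\norm{v^{\delta'}}\leq C\abs{1-\delta/\delta'}$, so comparison gives \eqref{deltacont}.
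\end{proof}

The next bound is the only regularity estimate we need. Oscillation bounds for periodic weakly coupled systems appear in Ley and Nguyen \cite{LN}.

\begin{prop}\label{oscprop}
Assume \eqref{steady}. For all $k,l$ and $x,y\in\R^n$,
\begin{equation}\label{osc}
\abs{v^\delta_l(x)-v^\delta_k(y)}\leq C(1+\abs{x-y}).
\end{equation}
\end{prop}

\begin{proof}
Write $v=v^\delta$ and $\gamma=\min_k\gamma_k>1$, and set
\[
h(y)=\max_{l,x}\left(v_l(x)-\abs{x-y}^2\right),\qquad M=\sup_{k,y}\left(h(y)-v_k(y)\right)<\infty.
\]
The function $h$ is bounded and continuous. It suffices to prove $M\leq C$. Indeed, this gives \eqref{osc} for $\abs{x-y}\leq1$, and the general case follows by taking unit steps.

By \eqref{coercive} and \eqref{size}, every $(q,X)$ in the closed superjet of $v_l$ at $x$ satisfies
\begin{equation}\label{o1}
c\Big(\abs q^\gamma+v_l(x)-\min_jv_j(x)\Big)\leq C+\tr(A_l(x)X).
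\end{equation}
Apply this at a maximizer $(l,x_y)$ in the definition of $h(y)$, with $q=2(x_y-y)$ and $X=2I$. We obtain a constant $K$, independent of $\delta$ and $\omega$, such that
\begin{equation}\label{o2}
\abs{x_y-y}\leq K\qquad\text{and}\qquad\min_jv_j(x_y)\geq h(y)-K.
\end{equation}

Let $\psi(x)=\abs x+\abs x^2$. For $\theta,\beta\in(0,1)$, consider
\[
\Phi(k,x,y)=h(y)-v_k(y)+\theta\left(v_k(x)-h(y)\right)-\psi(x-y)-\beta\br y.
\]
Taking $h(y)-v_k(y)>M-1$ and $x=x_y$, we see from \eqref{o2} that $\max\Phi\geq M-K'$ for small $\beta$, where $K'=(1+K)^2$. Fix such a $\beta$, and let $(k,x,y)$ now be a maximizer of $\Phi$. Since $v_k(x)-h(y)\leq\abs{x-y}^2$, we have $M-K'\leq h(y)-v_k(y)-\abs{x-y}$. By the definition of $M$, this implies
\begin{equation}\label{o3}
\abs{x-y}\leq K'\qquad\text{and}\qquad v_k(y)-v_j(y)\leq K'\quad\text{for all }j.
\end{equation}

Suppose that $x\neq y$, so that $\psi$ is smooth near $x-y$. The coefficient of $h$ in $\Phi$ is positive, so the maximum persists when $h$ is replaced by the paraboloid with vertex $x_y$ that touches it from below at $y$. By \eqref{sums}, \eqref{o2} and \eqref{o3}, there are $(q,X)$ in the closed superjet of $v_k$ at $x$ and $(q',Y)$ in its closed subjet at $y$ such that
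\[
\theta\abs q=\abs{D\psi(x-y)}\geq1,\qquad\abs{q'}\leq C,\qquad\theta\tr(A_k(x)X)\leq\tr(A_k(y)Y)+C.
\]
The supersolution inequality at $y$, together with \eqref{o3}, \eqref{mono}, \eqref{bounded} and \eqref{size}, gives $\tr(A_k(y)Y)\leq C$. Multiplying \eqref{o1} by $\theta$, we find $\theta^{1-\gamma}\leq C$, with $C$ independent of $\theta$ and $\beta$.

Fix $\theta$ so small that this inequality fails. Then $x=y$, so $M-K'\leq\max\Phi\leq(1-\theta)M$. Thus $M\leq K'/\theta$.
\end{proof}

\section{The Effective Hamiltonian}

Fix $(p,r)$. By stationarity and \eqref{osc}, the bounded random variable $\liminf_{\delta\to0}(-\delta v^\delta_1(0,\omega))$ is invariant under every $\tau_y$. It is therefore almost surely equal to a constant, which we call $\Hb(p,r)$. By \eqref{deltacont}, the lower limit is unchanged if $\delta$ is restricted to $1,\frac12,\frac13,\ldots$.

\begin{prop}\label{key}
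Assume \eqref{steady}. For each $(p,r)$, almost surely, $-\delta v^\delta_1(0,\omega)\to\Hb(p,r)$ as $\delta\to0$.
\end{prop}

\begin{proof}
Fix $\mu>\Hb(p,r)$. It suffices to show that $\limsup_{\delta\to0}(-\delta v^\delta_1(0,\omega))\leq\mu$ almost surely. Steps 2 and 3 adapt the argument of \cite{LS2}.

\emph{Step 1: the maximal functions.} For $i\geq1$, let
\[
W^i_k(y,\omega)=\max\left\{\,v^\delta_k(y,\omega)+\mu/\delta\;\middle|\;\delta=1,\tfrac12,\ldots,\tfrac1i\,\right\}.
\]
Each $W^i$ is bounded and stationary, and satisfies \eqref{osc} with the same constant. By the choice of $\mu$, $W^i_1(0,\omega)$ increases to $+\infty$ almost surely. Hence, by \eqref{osc}, almost surely,
\begin{equation}\label{k1}
\min_kW^i_k\to+\infty\quad\text{locally uniformly as }i\to\infty.
\end{equation}

\emph{Step 2: averaging.} Let $\zeta$ be a smooth probability density supported in the unit ball, and set $\Gamma_i(\omega)=D(\zeta*W^i_1)(0,\omega)$. Since $\int D\zeta=0$, the $\Gamma_i$ are uniformly bounded by \eqref{osc} and have mean zero by stationarity. Let $\Gamma$ be a weak limit point in $L^2(\Omega;\R^n)$. It is bounded, and $\E\Gamma=0$. By Mazur's lemma, for each $N$ there is a finite convex combination $\sum_{i\in I_N}\theta^N_i\Gamma_i$, with positive weights and $\min I_N\geq N$, within $2^{-N}$ of $\Gamma$ in $L^2$. These combinations converge to $\Gamma$ almost surely. Set
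\[
Z^N=\sum_{i\in I_N}\theta^N_iW^i.
\]

By stationarity and Fubini's theorem, almost surely, $D(\zeta*Z^N_1)(y)\to\Gamma(\tau_y\omega)$ for almost every $y$. So the equi-Lipschitz functions $\zeta*Z^N_1-(\zeta*Z^N_1)(0)$ converge locally uniformly to the function $w$ with $w(0)=0$ and $Dw(y)=\Gamma(\tau_y\omega)$. The functions $\delta w(\cdot/\delta)$ are equi-Lipschitz and vanish at the origin, and by Proposition \ref{ergodic} their gradients almost surely tend weakly to zero. They thus tend to zero locally uniformly, which means that $w(y)=o(\abs y)$ at infinity.

Fix an $\omega$ for which all of this and \eqref{k1} hold, and fix $\beta\in(0,1)$. By \eqref{osc}, $\abs{Z^N_l-\zeta*Z^N_1}\leq C$. Hence there is $K=K(\beta,\omega)\geq0$ such that, for every $R>0$ and all $N$ large enough depending on $R$,
\begin{equation}\label{k2}
Z^N_l(y)-Z^N_1(0)\leq K+\tfrac\beta2\br y\quad\text{for all }l\text{ and }\abs y\leq R.
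\end{equation}

\emph{Step 3: comparison.} Given $\delta>0$, choose $R$ with $\beta R/2>K+1+2\norm{v^\delta}$. Then choose $N$ so large that \eqref{k2} holds and that $W^i_l(y)>0$ for all $l$, $i\geq N$ and $\abs y\leq R$. Let $(k,\bar y)$ maximize
\[
\Psi(l,y)=(1-\beta)\left(Z^N_l(y)-Z^N_1(0)\right)-\beta\br y-v^\delta_l(y)
\]
over all $l$ and $\abs y\leq R$. Then
\begin{equation}\label{k3}
-1-v^\delta_1(0)\leq\Psi(1,0)\leq\Psi(k,\bar y)\leq K-\tfrac\beta2\br{\bar y}-v^\delta_k(\bar y),
\end{equation}
and in particular $\abs{\bar y}<R$.

For $i\in I_N$, let $\delta_i$ attain the maximum that defines $W^i_k(\bar y)$. Since $W^i_k(\bar y)>0$, we have $-\delta_iv^{\delta_i}_k(\bar y)<\mu$. In the term $Z^N_l(y)$ of $\Psi$, replace each $W^i$ by $v^{\delta_i}+\mu/\delta_i$. This can only decrease $\Psi$ and does not change $\Psi(k,\bar y)$, so $(k,\bar y)$ is still a maximizer. Apply Proposition \ref{touch} with weights $(1-\beta)\theta^N_i$ and
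\[
w^i=p\cdot y+v^{\delta_i},\qquad w^0=p\cdot y+v^\delta,\qquad\phi=p\cdot y-\br y.
\]
It gives $-\delta v^\delta_k(\bar y)\leq(1-\beta)\mu+C\beta$, with $C$ independent of $\beta$. By \eqref{k3},
\[
-\delta v^\delta_1(0)\leq(1-\beta)\mu+C\beta+\delta(K+1).
\]
Let $\delta\to0$ and then $\beta\to0$.
\end{proof}

In particular, $\Hb$ is the effective Hamiltonian of \cite{F}, where it is defined as the upper limit. As in \cite{AS}, a second use of the ergodic theorem extends the convergence to balls of radius $R/\delta$.

\begin{prop}\label{balls}
Assume \eqref{steady}. There is a set $\Omega_0$ of full probability such that, for every $\omega\in\Omega_0$, $(p,r)\in\mathbb Q^n\times\mathbb Q$ and $k$,
\[
\delta v^\delta_k(x/\delta,\omega)\to-\Hb(p,r)\quad\text{locally uniformly in }x\text{ as }\delta\to0.
\]
\end{prop}

\begin{proof}
It suffices to treat one pair $(p,r)$. Let $g_i(\omega)=\sup_{\delta\leq1/i}\abs{\delta v^\delta_1(0,\omega)+\Hb}$, which is measurable by \eqref{deltacont}. By Proposition \ref{key} and bounded convergence, $\E g_i\to0$. The function $f^\delta(x)=\abs{\delta v^\delta_1(x/\delta,\omega)+\Hb}$ is at most $g_i(\tau_{x/\delta}\omega)$ when $\delta\leq1/i$. So Proposition \ref{ergodic} shows that, almost surely, $f^\delta\to0$ in $L^1_{\mathrm{loc}}(\R^n)$. By \eqref{osc}, for any ball $B_\eta(x)$,
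\[
\abs{\delta v^\delta_k(x/\delta,\omega)+\Hb}\leq\frac1{\abs{B_\eta}}\int_{B_\eta(x)}f^\delta+C(\delta+\eta).
\]
Let $\delta\to0$ and then $\eta\to0$.
\end{proof}

\section{Properties of $\Hb(p,r)$}

\begin{prop}\label{props}
Assume \eqref{steady}. The function $\Hb$ is locally Lipschitz, convex in $p$ and nondecreasing in $r$. It satisfies $\Hb(p,r)\geq\min_kC_1\abs p^{\gamma_k}-C_3$, with the constants of \eqref{coercive} for $\rho=\hat r$.
\end{prop}

\begin{proof}
The lower bound and local boundedness follow from \eqref{size}. The rest follows from Proposition \ref{comp} on multiplying by $\delta$ and letting $\delta\to0$. With $a=0$, it shows that $\Hb$ is midpoint convex in $p$. Being locally bounded, $\Hb$ is then convex and locally Lipschitz in $p$, locally uniformly in $r$. By \eqref{proper}, the solution for $r'$ is a subsolution for every $r\leq r'$, which gives the monotonicity. By \eqref{osc} and \eqref{lip}, it is a subsolution with right-hand side $C\abs{r-r'}$ for every $r$ near $r'$, which gives the Lipschitz bound in $r$.
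\end{proof}

\section{The Proof of Homogenization and Collapse}

Throughout this section, $u^\ep$ solves \eqref{sys} and $0<\ep\leq1$. We begin with the initial layer. Barriers were used for the initial layer of linearly coupled systems in \cite{MT}, and an estimate like \eqref{layer} is proved in \cite[Section 9]{F} by another method.

\begin{prop}\label{barrier}
Assume \eqref{steady}. Then $\abs{u^\ep_k}\leq\norm{u_0}+Ct$. Moreover, for each $\eta>0$ there is $C_\eta$, independent of $\ep$ and $\omega$, such that
\begin{equation}\label{layer}
-\eta-C_\eta t\leq u^\ep_k-\underline u_0\leq\eta+C_\eta t+2\norm{u_0}e^{-ct/\ep}\quad\text{on }\R^n\times[0,1).
\end{equation}
\end{prop}

\begin{proof}
Let $\psi:\R^n\times[0,T]\to\R^m$ be smooth and bounded, with $u_0\leq\psi(\cdot,0)$. Suppose that $u^\ep\leq\psi$ fails at some time before $T$. For small $\beta>0$, the function $u^\ep_l-\psi_l-\beta\br x-\beta/(T-t)$ then has a positive maximum at some $(k,x,t)$ with $0<t<T$. At this point $u^\ep_k-u^\ep_j\geq\psi_k-\psi_j$, so by \eqref{mono},
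\begin{equation}\label{b1}
\psi_{k,t}-\ep\tr(A_kD^2\psi_k)+H_k\Big(q,u^\ep,\frac{\psi_k-\psi_j}\ep,\frac x\ep\Big)\leq C\beta,\quad\text{where }\abs{q-D\psi_k}\leq\beta.
\end{equation}
The symmetric statement holds for barriers from below.

First take $\psi_l=\norm{u_0}+\Lambda t$ for all $l$. At the maximum, $u^\ep_k=\max_lu^\ep_l>0$. So \eqref{mono} and \eqref{proper} give $H_k(q,u^\ep,0,\cdot)\geq H_k(q,0,0,\cdot)\geq-C$, and \eqref{b1} fails for large $\Lambda$. The lower bound is symmetric. This proves the first claim. From now on $T=1$, and $c$ is the constant $C_2$ of \eqref{coercive} for the resulting bound on $u^\ep$.

Choose smooth $g_0,\ldots,g_m$ with bounded derivatives such that $\underline u_0-\eta\leq g_0\leq\underline u_0$ and $u_{i,0}\leq g_i\leq u_{i,0}+\eta$ for $i\geq1$. By \eqref{bounded}, $\psi_l=g_0-C_\eta t$ is a barrier from below when $C_\eta$ is large. For the upper bound, fix $i\geq1$ and take
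\[
\psi_i=g_i+C_\eta t,\qquad\psi_l=\psi_i+2\norm{u_0}e^{-ct/\ep}\quad(l\neq i).
\]
For every $k$ we have $\psi_{k,t}=C_\eta-c(\psi_k-\psi_i)/\ep$, while by \eqref{coercive} the Hamiltonian in \eqref{b1} is at least $c(\psi_k-\psi_i)/\ep-C_3$. So \eqref{b1} fails for large $C_\eta$, and $u^\ep\leq\psi$. Minimizing over $i$ gives \eqref{layer}.
\end{proof}

For $z\in\R^n\times(0,\infty)$, define the half-relaxed limits \cite{BP}
\[
u^*(z)=\limsup_{\ep\to0,\;z'\to z}\max_ku^\ep_k(z'),\qquad u_*(z)=\liminf_{\ep\to0,\;z'\to z}\min_ku^\ep_k(z').
\]
The next proof is Evans's perturbed test function method \cite{E}, carried out through Proposition \ref{touch}.

\begin{prop}\label{limits}
Assume \eqref{steady}. For $\omega\in\Omega_0$, $u^*$ is a subsolution and $u_*$ is a supersolution of $u_t+\Hb(Du,u)=0$ on $\R^n\times(0,\infty)$.
\end{prop}

\begin{proof}
Let $\varphi$ be smooth, and let $u^*-\varphi$ have a strict local maximum at $z_0$. Set $p_0=D\varphi(z_0)$ and $r_0=u^*(z_0)$. Fix $\beta\in(0,1)$, let $\theta=1-\beta$, and choose a rational pair $(p,r)$ with $\abs{p-p_0}+\abs{r-r_0}<\beta$. Let $v^\ep$ solve \eqref{cell} for this pair with $\delta=\ep$, and define
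\[
U(z)=\ep^{-1}u^\ep(\ep z),\qquad V(y,t)=p\cdot y+v^\ep(y).
\]
The constants below do not depend on $\beta$.

By Proposition \ref{balls}, $\ep v^\ep_l(x/\ep)$ converges locally uniformly to a constant that does not depend on $l$. Hence, along a sequence $\ep\to0$ and for a fixed $k$, the function
\[
(l,x,t)\mapsto u^\ep_l(x,t)-\varphi(x,t)-\theta^{-1}\ep v^\ep_l(x/\ep)
\]
attains its maximum over all $l$ and all $(x,t)$ near $z_0$ at a point $(k,z_\ep)$, with $z_\ep\to z_0$ and $u^\ep_k(z_\ep)\to r_0$. Also $\limsup u^\ep_j(z_\ep)\leq r_0$ for every $j$.

Let $\rho_k=r_0-\beta$ and $\rho_j=r_0+\beta$ for $j\neq k$. For small $\ep$, we have $u^\ep_k\geq\rho_k$ and $u^\ep_j\leq\rho_j$ near $z_\ep$. Therefore, near $z_\ep/\ep$,
\[
L^\rho_k[U]\leq0\qquad\text{and}\qquad L^\rho_k[V]\geq-\ep v^\ep_k-C\beta.
\]
The first inequality follows from \eqref{mono}. The second follows from \eqref{lip}, because the differences $v^\ep_k-v^\ep_j$ are bounded by \eqref{osc}.

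Define $\phi$ by $\beta\phi(z)=p\cdot y-\theta\ep^{-1}\varphi(\ep z)$. Then $\theta U_l+\beta\phi-V_l$ has a local maximum at $(k,z_\ep/\ep)$. At this point $D\phi=D\varphi(z_\ep)+(p-D\varphi(z_\ep))/\beta$ has length at most $\abs{p_0}+2$ for small $\ep$, so
\[
\beta L^\rho_k[\hat\phi]\leq-\theta\varphi_t(z_\ep)+C\ep+C\beta.
\]
Applying Proposition \ref{touch} and letting $\ep\to0$, we get $\theta\varphi_t(z_0)+\Hb(p,r)\leq C\beta$. Since $\Hb$ is continuous, letting $\beta\to0$ gives $\varphi_t(z_0)+\Hb(p_0,r_0)\leq0$.

Now let $u_*-\varphi$ have a strict local minimum at $z_0$, and keep the same notation with $r_0=u_*(z_0)$. Take minimum points $(k,z_\ep)$ of $u^\ep_l-\varphi-\theta\ep v^\ep_l(x/\ep)$, and let $\rho_k=r_0+\beta$ and $\rho_j=r_0-\beta$ for $j\neq k$. As before, $L^\rho_k[U]\geq0$ and $L^\rho_k[V]\leq-\ep v^\ep_k+C\beta$ near $z_\ep/\ep$. With $\beta\phi(z)=\ep^{-1}\varphi(\ep z)-\theta p\cdot y$, the function $\theta V_l+\beta\phi-U_l$ has a local maximum at $(k,z_\ep/\ep)$, where again $\abs{D\phi}\leq\abs{p_0}+2$. Proposition \ref{touch} gives, in the limit, $0\leq\theta\Hb(p,r)+\varphi_t(z_0)+C\beta$. Let $\beta\to0$.
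\end{proof}

We can now prove the theorem.

\begin{prop}\label{main}
Assume \eqref{steady}. For every $\omega\in\Omega_0$, every $u_0\in\BUC(\R^n;\R^m)$ and every $k$, the solutions of \eqref{sys} satisfy
\[
u^\ep_k\to\overline u\quad\text{locally uniformly on }\R^n\times(0,\infty)\text{ as }\ep\to0,
\]
where $\overline u$ is the unique solution of \eqref{eff} that is bounded for bounded times and attains $\underline u_0$ uniformly.
\end{prop}

\begin{proof}
By Proposition \ref{barrier}, $u^*$ and $u_*$ are bounded for bounded times, and for every $\eta>0$ they lie within $\eta+C_\eta t$ of $\underline u_0$ when $0<t<1$. So both converge uniformly to $\underline u_0$ as $t\to0$. Propositions \ref{props} and \ref{limits} and the scalar comparison principle give $u^*\leq u_*$. The reverse inequality holds by definition. Thus $u^*=u_*$ solves \eqref{eff}, and it is the only solution by comparison. Equality of the half-relaxed limits is the stated convergence.
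\end{proof}

\section{A Variation: Separately Convex Hamiltonians}

We finish by showing that \eqref{convex} cannot be weakened to convexity in $p$ and in $s$ separately. We use a theorem of Feldman and Souganidis \cite[Theorem 1.1 and Section 2]{FS}, which extends an example of Ziliotto \cite{Z}. Let $G\in C(\R^2)$ be coercive, and smooth near the origin with a nondegenerate saddle point there. Then there is a uniformly bounded and Lipschitz, stationary ergodic field $V$ such that the solution of $U_t+G(DU)=V(x,\omega)$ with $U(\cdot,0)=0$ satisfies
\begin{equation}\label{gap}
\liminf_{t\to\infty}U(0,t)/t<\limsup_{t\to\infty}U(0,t)/t\quad\text{almost surely.}
\end{equation}
By coercivity, $U$ is Lipschitz with a deterministic constant. So \eqref{gap} is unaffected by the bounded random shift that makes their $\mathbb Z^2$-stationary field $\R^2$-stationary.

\begin{prop}\label{counter}
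Let $n=m=2$, $A_k=0$ and $u_0=0$. There are Hamiltonians that are convex in $p$, convex in $s$, and satisfy all of \eqref{steady} except \eqref{convex}, for which $u^\ep_1(0,1)$ diverges with positive probability as $\ep\to0$.
\end{prop}

\begin{proof}
Let $b(a,s)=as$ on $[-1,1]^2$ and $b(a,s)=\abs{a+s}-1$ elsewhere. This function is convex and $1$-Lipschitz in each variable, and $b\geq\abs{a+s}-1$. For $p=(p_1,p_2)$, the function $G(p)=\frac14\abs p^2+b(p_1,p_2)$ is coercive and has a nondegenerate saddle at the origin. Take $V$ and $U$ as above. For $\alpha\in(0,1)$, define
\begin{align*}
H_1(p,s,y)&=\tfrac14\abs p^2+b(p_1,s/\alpha^2)+s/\alpha^2-p_2-V(y),\\
H_2(p,s,y)&=\tfrac14\abs p^2+b(p_1,-s/\alpha^2)+s/\alpha^2+p_2-V(y).
\end{align*}
These have the stated properties, with $\gamma_k=2$. Their local Lipschitz constants in $p$ do not depend on $s$ or $\alpha$, and
\begin{equation}\label{c1}
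H_1(p,\alpha^2p_2,y)=H_2(p,-\alpha^2p_2,y)=G(p)-V(y).
\end{equation}
Let $u$ solve \eqref{sys} with $\ep=1$, so that $u^\ep(0,1)=\ep u(0,1/\ep)$. Below, $C$ does not depend on $\alpha$. By comparison, $\abs{u_k}\leq Ct$ and $\abs U\leq Ct$. We claim that
\begin{equation}\label{c2}
\abs{u_k-U}\leq C\alpha(1+t).
\end{equation}
For small $\alpha$, the proposition follows from \eqref{c2} and \eqref{gap}.

For $z=(x,t)$, let $\psi_2(z)=\abs z^2/(2\alpha)$ and $\psi_1(z)=\psi_2(z)+\alpha x_2$. Given $\Lambda,T>0$ and $0<\beta<\alpha$, maximize
\[
u_k(z)-U(z')-\psi_k(z-z')-\Lambda\alpha t-\beta\br x-\beta/(T-t)
\]
over $k$, $z=(x,t)$ and $z'=(x',t')$ with $0\leq t<T$ and $t'\geq0$. Since $U$ is Lipschitz, the maximizer satisfies $\abs{z-z'}\leq C\alpha$, so $q=(x-x')/\alpha$ is bounded. Maximality in $k$ gives $u_1-u_2\geq\alpha^2q_2$ at $z$ if $k=1$, and $u_2-u_1\geq-\alpha^2q_2$ if $k=2$. If $t,t'>0$, the two viscosity inequalities, \eqref{mono} and \eqref{c1} yield
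\[
\frac{t-t'}\alpha+\Lambda\alpha+G(q)-V(x)\leq C\alpha\qquad\text{and}\qquad\frac{t-t'}\alpha+G(q)-V(x')\geq-C\alpha.
\]
These are incompatible for a large constant $\Lambda$. So $t=0$ or $t'=0$, both times are at most $C\alpha$, and the maximum is at most $C\alpha$. Taking $z=z'$ and letting $\beta\to0$ gives the upper bound for $u_k-U$ in \eqref{c2}. The lower bound follows in the same way, with $U(z')-u_k(z)$ in place of $u_k(z)-U(z')$ and $q=(x'-x)/\alpha$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AS} S. N. Armstrong and P. E. Souganidis, \emph{Stochastic homogenization of Hamilton-Jacobi and degenerate Bellman equations in unbounded environments}, J. Math. Pures Appl. 97 (2012); arXiv:1103.2814.

\bibitem{AS1} S. N. Armstrong and P. E. Souganidis, \emph{Concentration phenomena for neutronic multigroup diffusion in random environments}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 30 (2013); arXiv:1202.1246.

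\bibitem{AT} S. N. Armstrong and H. V. Tran, \emph{Stochastic homogenization of viscous Hamilton-Jacobi equations and applications}, Anal. PDE 7 (2014); arXiv:1310.1749.

\bibitem{BP} G. Barles and B. Perthame, \emph{Discontinuous solutions of deterministic optimal stopping time problems}, RAIRO Mod\'el. Math. Anal. Num\'er. 21 (1987).

\bibitem{CLL} F. Camilli, O. Ley and P. Loreti, \emph{Homogenization of monotone systems of Hamilton-Jacobi equations}, ESAIM Control Optim. Calc. Var. 16 (2010); arXiv:0802.0932.

\bibitem{CS} P. Cardaliaguet and P. E. Souganidis, \emph{On the existence of correctors for the stochastic homogenization of viscous Hamilton-Jacobi equations}, C. R. Math. Acad. Sci. Paris 355 (2017); arXiv:1704.07602.

\bibitem{CIL} M. G. Crandall, H. Ishii and P.-L. Lions, \emph{User's guide to viscosity solutions of second order partial differential equations}, Bull. Amer. Math. Soc. 27 (1992).

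\bibitem{CL} M. G. Crandall and P.-L. Lions, \emph{Viscosity solutions of Hamilton-Jacobi equations}, Trans. Amer. Math. Soc. 277 (1983).

\bibitem{E} L. C. Evans, \emph{The perturbed test function method for viscosity solutions of nonlinear PDE}, Proc. Roy. Soc. Edinburgh Sect. A 111 (1989).

\bibitem{F} B. J. Fehrman, \emph{Stochastic homogenization of monotone systems of viscous Hamilton-Jacobi equations with convex nonlinearities}, arXiv:1205.1581. Numbering refers to the version of May 2012.

\bibitem{FS} W. M. Feldman and P. E. Souganidis, \emph{Homogenization and non-homogenization of certain non-convex Hamilton-Jacobi equations}, J. Math. Pures Appl. 108 (2017); arXiv:1609.09410.

\bibitem{G} A. M. Garsia, \emph{A simple proof of E. Hopf's maximal ergodic theorem}, J. Math. Mech. 14 (1965).

\bibitem{I} H. Ishii, \emph{Perron's method for monotone systems of second-order elliptic partial differential equations}, Differential Integral Equations 5 (1992).

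\bibitem{IK} H. Ishii and S. Koike, \emph{Viscosity solutions for monotone systems of second-order elliptic PDEs}, Comm. Partial Differential Equations 16 (1991).

\bibitem{JKO} V. V. Jikov, S. M. Kozlov and O. A. Oleinik, \emph{Homogenization of Differential Operators and Integral Functionals}, Springer, 1994.

\bibitem{JZ} W. Jing and Q. Zhang, \emph{Stochastic homogenization of non-local Hamilton-Jacobi-Bellman equations}, arXiv:2608.06814.

\bibitem{KRV} E. Kosygina, F. Rezakhanlou and S. R. S. Varadhan, \emph{Stochastic homogenization of Hamilton-Jacobi-Bellman equations}, Comm. Pure Appl. Math. 59 (2006).

\bibitem{LN} O. Ley and V. D. Nguyen, \emph{Gradient bounds for nonlinear degenerate parabolic equations and application to large time behavior of systems}, arXiv:1407.3116.

\bibitem{LS1} P.-L. Lions and P. E. Souganidis, \emph{Homogenization of ``viscous'' Hamilton-Jacobi equations in stationary ergodic media}, Comm. Partial Differential Equations 30 (2005).

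\bibitem{LS2} P.-L. Lions and P. E. Souganidis, \emph{Stochastic homogenization of Hamilton-Jacobi and ``viscous'' Hamilton-Jacobi equations with convex nonlinearities---revisited}, Commun. Math. Sci. 8 (2010).

\bibitem{MT} H. Mitake and H. V. Tran, \emph{Homogenization of weakly coupled systems of Hamilton-Jacobi equations with fast switching rates}, Arch. Ration. Mech. Anal. 211 (2014); arXiv:1204.2748.

\bibitem{RT} F. Rezakhanlou and J. E. Tarver, \emph{Homogenization for stochastic Hamilton-Jacobi equations}, Arch. Ration. Mech. Anal. 151 (2000).

\bibitem{S} P. E. Souganidis, \emph{Stochastic homogenization of Hamilton-Jacobi equations and some applications}, Asymptot. Anal. 20 (1999).

\bibitem{Z} B. Ziliotto, \emph{Stochastic homogenization of nonconvex Hamilton-Jacobi equations: a counterexample}, Comm. Pure Appl. Math. 70 (2017).

\end{thebibliography}

\end{document}
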